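\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Emin}{E_{\rm min}}
\newcommand{\Etoe}{E_{\rm Toe}}

\begin{document}

\title[Conjugacy of minimal subshifts]{Conjugacy of minimal and Toeplitz subshifts over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sabok and Tsankov asked whether conjugacy of Toeplitz subshifts is hyperfinite for every residually finite amenable group. We show that it is not even treeable for $\Zb^2$, and that it is a universal countable Borel equivalence relation for the lamplighter group. For a countable group which is not virtually cyclic, we prove that conjugacy of free minimal subshifts is hyperfinite exactly when the group is locally finite.
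\end{abstract}

\maketitle

\section{Introduction} \label{S-intro}

Let $\Gamma$ be a countably infinite group and $A$ a finite set. A {\it subshift} is a nonempty closed subset of $A^\Gamma$ invariant under the action $(sx)(t)=x(ts)$. It is {\it minimal} if all its orbits are dense, and {\it free} if all its points have trivial stabilizer. Two subshifts are {\it conjugate} if there is an equivariant homeomorphism between them. Such a homeomorphism is given by a finite local rule, so conjugacy is a countable Borel equivalence relation on the space of subshifts of $A^\Gamma$.

An equivalence relation $E$ is {\it Borel reducible} to $E'$ if it is the preimage of $E'$ under a Borel map. A countable Borel equivalence relation is called
\begin{enumerate}
\item {\it hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes,
\item {\it treeable} if its classes are the components of an acyclic Borel graph,
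\item {\it universal} if every countable Borel equivalence relation is Borel reducible to it.
\end{enumerate}
Hyperfinite relations are treeable, and treeable relations are not universal \cite{JKL}.

Clemens proved that conjugacy of $\Zb$-subshifts is universal \cite{Clemens}. Gao, Jackson and Seward proved that conjugacy of free subshifts of $\{0,1\}^\Gamma$ is hyperfinite when $\Gamma$ is locally finite and universal otherwise \cite[Chapter 9]{GJS}. The subshifts witnessing universality there are far from minimal. Writing $\Emin(\Gamma)$ for conjugacy of free minimal subshifts of $\{0,1\}^\Gamma$, one is left with the following problem from the same chapter.

\begin{problem} \label{P-GJS}
Determine the complexity of $\Emin(\Gamma)$ in terms of $\Gamma$.
\end{problem}

Most of the work on this problem concerns Toeplitz subshifts. A point $x\in A^\Gamma$ is {\it Toeplitz} if every element of $\Gamma$ lies in a coset of a finite-index normal subgroup on which $x$ is constant. Its orbit closure is then minimal and is called a {\it Toeplitz subshift}. For residually finite $\Gamma$, denote by $\Etoe(\Gamma)$ the restriction of $\Emin(\Gamma)$ to Toeplitz subshifts. Thomas showed that $\Etoe(\Zb)$ is not smooth \cite{Thomas}. Sabok and Tsankov showed that conjugacy of Toeplitz subshifts is not hyperfinite when $\Gamma$ is nonamenable \cite{ST}. They asked whether it is hyperfinite for $\Zb$, and raised the following more general question.

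\begin{problem} \label{P-ST}
Is conjugacy of Toeplitz subshifts hyperfinite for every residually finite amenable group?
\end{problem}

The known results for $\Zb$ point towards a positive answer. Conjugacy is amenable on Toeplitz subshifts with separated holes \cite{ST}, and hyperfinite on those with growing blocks \cite{Kaya} and on those of topological rank two \cite{GLPS}. Strong lower bounds were obtained recently for arbitrary minimal homeomorphisms \cite{DKKKG, DDSWY1, DDSWY2} and for one-sided subshifts \cite{Li}, but they do not apply to minimal subshifts.

We answer Problem~\ref{P-ST} in the negative, and determine when $\Emin(\Gamma)$ is hyperfinite for all groups other than the virtually cyclic ones.

\begin{theorem} \label{T-main}
Let $\Gamma$ be a countably infinite group.
\begin{enumerate}
\item If $\Gamma$ is residually finite and has a finitely generated one-ended subgroup, then $\Etoe(\Gamma)$ is not treeable.
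\item If $\Gamma$ is not virtually cyclic, then $\Emin(\Gamma)$ is hyperfinite if and only if it is treeable, if and only if $\Gamma$ is locally finite.
\end{enumerate}
\end{theorem}

Part (1) applies to $\Zb^d$ for $d\ge 2$, and indeed to every finitely generated residually finite amenable group which is not virtually cyclic. The case $\Gamma=\Zb$, which is also recorded in \cite{Buzzi}, is not settled here. For many amenable groups we can find the exact complexity.

\begin{theorem} \label{T-universal}
The following hold.
\begin{enumerate}
\item If some subgroup of $\Gamma$ maps onto a finitely generated solvable group which is not virtually nilpotent, then $\Emin(\Gamma)$ is universal.
\item For the lamplighter group $\Gamma=(\Zb/2\Zb)\wr\Zb$, the relation $\Etoe(\Gamma)$ is universal.
\end{enumerate}
\end{theorem}

In particular, Problem~\ref{P-GJS} is solved for all finitely generated solvable groups of exponential growth.

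The proofs rest on two ideas. The first comes from the use which Li and Rong \cite{LR} made of a construction of McMahon \cite{McMahon76, McMahon78}. One adjoins to a minimal action a function which is constant on each member of a sequence of disjoint clopen sets. The result is minimal whatever the values are, and its finer properties reduce to the combinatorics of how the group moves these sets relative to one another. Li and Rong position the sets so as to bound combinatorial independence, and obtain null actions. We position them so that a local rule can carry values from one set to another. We also split isolated orbits, as McMahon did, in order to exclude unwanted conjugacies.

The second idea is that nonamenable groups can act on very small graphs by moving each vertex a bounded distance, as in \cite{BLR, Douwen, EM}. For example, let each row of $\Zb^2$ whose height has $2$-adic valuation $n$ carry a marked word of length $n+1$, repeated periodically. Then permutations of bounded displacement can be applied to all these words at once by a single local rule, and a nonamenable group of such permutations moves the resulting minimal subshift within its conjugacy class. To reach universality we replace the words by an infinite binary tree.

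Section~\ref{S-subshift} collects facts about subshifts and equivalence relations. In Section~\ref{S-McMahon} we discuss McMahon's construction and prove a rigidity result for it. Section~\ref{S-layout} introduces the arrangements of sets which we need. As a first application we prove Theorem~\ref{T-main}.(1) in Section~\ref{S-ended}. Theorem~\ref{T-universal}.(1) and Theorem~\ref{T-main}.(2) are proved in Section~\ref{S-solvable}, and Theorem~\ref{T-universal}.(2) in Section~\ref{S-lamplighter}.

We write $e$ for the identity of $\Gamma$ and $\Fb_2$ for the free group of rank two. A set $C\subseteq\Gamma$ is {\it syndetic} if $FC=\Gamma$ for some finite $F$, and {\it periodic} if it is a union of cosets of a finite-index normal subgroup. It is {\it $D$-separated} if $dC\cap C=\emptyset$ for all $d\in D\setminus\{e\}$.

\section{Subshifts and equivalence relations} \label{S-subshift}

We shall use the following known results. See \cite[Section 3]{JKL} and \cite{Gaboriau} for (1) and (2), \cite{DJK} for (3), and \cite{CP} for (4).

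\begin{proposition} \label{P-known}
The following hold.
\begin{enumerate}
\item A countable Borel equivalence relation is treeable if it is contained in, or Borel reducible to, a treeable one.
\item The orbit equivalence relation of an essentially free probability-measure-preserving action of a product of two countable nonamenable groups is not treeable.
\item The orbit equivalence relation of the shift $\Fb_2\curvearrowright\{0,1\}^{\Fb_2}$ is universal.
\item The Toeplitz points of a Toeplitz subshift form a comeager subset of it.
\end{enumerate}
\end{proposition}

When an alphabet has a distinguished {\it blank} symbol $*$, the {\it support} of a point $x$ is the set of $\gamma$ with $x(\gamma)\ne *$. The next lemma will let us return to two symbols.

\begin{lemma} \label{L-two}
Let $W\subseteq\Gamma$ be finite with $|W|\ge 20$, set $D=W^{-1}WW^{-1}W$, and let $|A|\le 2^{|W|/2}$. Then the subshift of all points of $(A\cup\{*\})^\Gamma$ with $D$-separated support embeds continuously and equivariantly into $\{0,1\}^\Gamma$.
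\end{lemma}
\begin{proof}
Set $w=|W|$. If $\emptyset\ne P\subseteq W$ and $Ph=P$, then $h\in W^{-1}W$, and each $h\neq e$ fixes at most $2^{w/2}$ subsets of $W$. Every nonempty set has at most $w$ right translates inside $W$. Since $(2^w-1-w^22^{w/2})/w\ge 2^{w/2}$, we can choose nonempty sets $P_a\subseteq W$ for $a\in A$ such that $P_ah=P_b$ only when $a=b$ and $h=e$.

Send $x$ to the indicator function of the union of the sets $P_{x(\gamma)}\gamma$ for $\gamma$ in the support of $x$. This map is continuous and equivariant. By separation, two points $s,t$ of the union lie in the same set $P_{x(\gamma)}\gamma$ exactly when $st^{-1}\in WW^{-1}$. Thus the union determines these sets, and they determine $x$.
\end{proof}

Freeness will come from the following variant of an argument of Aubrun, Barbieri and Thomass\'e \cite{ABT}.

\begin{lemma} \label{L-free}
Every syndetic set $C\subseteq\Gamma$ is the support of a point $x\in\{0,1,*\}^\Gamma$ whose orbit closure is free.
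\end{lemma}
\begin{proof}
Take a finite $M$ with $MC=\Gamma$, set $q=|M|$, and list $\Gamma\setminus\{e\}$ as $g_1,g_2,\dots$. Let $c$ be a large integer. Take any $F_n\subseteq\Gamma$ with $|F_n|=3cnq$, and set $E_n=M^{-1}F_n$. For each $h\in\Gamma$ there are at least $3cn$ elements $t\in E_n$ with $th\in C$. Each of the corresponding pairs $\{th,tg_nh\}$ meets at most two others, so we can select $cn$ disjoint ones.

Choose the values of $x$ on $C$ independently and uniformly in $\{0,1\}$. The event $A_{n,h}$ that $x$ is constant on each selected pair has probability at most $2^{-cn}$. For fixed $n$, a given coordinate is involved in $A_{n,h}$ for at most $2|E_n|\le 6cnq^2$ elements $h$. Hence $A_{m,h}$ shares coordinates with at most $12c^2q^2mn$ events of first index $n$. For $p_n=2^{-cn/2}$ and $c$ large enough, we have for all $m$
$$p_m\prod_{n\ge1}(1-p_n)^{12c^2q^2mn}\ge p_m2^{-24c^2q^2m\sum_nnp_n}\ge 2^{-cm}.$$
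By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} and compactness, some $x$ avoids all these events. Then $y|_{E_n}\ne(g_ny)|_{E_n}$ for every $y$ in the orbit of $x$, and therefore for every $y$ in its closure.
\end{proof}

\section{McMahon's construction} \label{S-McMahon}

In \cite[Section 3]{LR} the construction is applied to a function with one discontinuity. We allow a nowhere dense set of them.

Let $B$ be a free minimal subshift. Note that $B$ is a Cantor set. Call a function $f$ from $B$ to a finite set {\it admissible} if the closed set $\Delta(f)$ of its points of discontinuity is nowhere dense. The points outside $\Gamma\Delta(f)$ are called {\it regular}, and form an invariant dense $G_\delta$ set. For any $z\in B$ define $z_f$ by
$$z_f(\gamma)=(z(\gamma),f(\gamma z)).$$
Then $(sz)_f=sz_f$ for $s\in \Gamma$. Denote by $B_f$ the closure of $\{z_f: z\text{ is regular}\}$, which is a subshift, and by $\pi:B_f\to B$ the projection.

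\begin{lemma} \label{L-McMahon}
The following hold.
\begin{enumerate}
\item If $x\in B_f$, $z=\pi(x)$ and $\gamma z\notin\Delta(f)$, then $x(\gamma)=z_f(\gamma)$. In particular, $\pi^{-1}(z)=\{z_f\}$ for regular $z$.
\item Preimages under $\pi$ of nowhere dense sets are nowhere dense.
\item $B_f$ is free and minimal. If $B$ is Toeplitz, then so is $B_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the definition. Thus every nonempty open subset of $B_f$ contains a whole fiber of $\pi$, and by compactness contains the preimage of a nonempty open set. This gives (2). A nonempty closed invariant subset of $B_f$ maps onto $B$, so it contains $z_f$ for all regular $z$ and equals $B_f$. Freeness passes from $B$ to $B_f$. If $B$ is Toeplitz, then it has a regular Toeplitz point $z$ by Proposition~\ref{P-known}.(4). Each neighborhood of $z$ contains $\Gamma'z$ for some finite-index normal subgroup $\Gamma'$, whence $z_f$ is Toeplitz.
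\end{proof}

The rest of this section is needed only for universality. Given a subshift $X$ and a finite $F\subseteq\Gamma$, call distinct points of $X$ {\it $F$-partners} if they agree outside $F$. The set $H_F(X)$ of points having an $F$-partner is closed. We say that $X$ has {\it few partners} if $H_F(X)$ is nowhere dense for every finite $F$.

\begin{lemma} \label{L-partners}
For any nonempty clopen $O\subseteq B$ there is an admissible $f:B\to\{0,1\}$ vanishing outside $O$ such that $B_f$ has few partners.
\end{lemma}
\begin{proof}
List the pairs $(F,V)$ with $F\subseteq\Gamma$ finite and $V\subseteq B$ nonempty and clopen. We construct clopen sets $O=O_1\supseteq O_2\supseteq\cdots$ shrinking to a point $u$, and define $f$ continuously on each $O_m\setminus O_{m+1}$. We set $f=0$ at $u$ and outside $O$.

Let $(F,V)$ be the $m$-th pair, and take $z\in V$. There are infinitely many $\gamma$ with $\gamma z\in O_m$. As $O_m$ depends on finitely many coordinates, we can find such a $\gamma\notin F$ which also moves the finitely many $F$-partners of $z$ into $O_m$. Take a nonempty clopen $O_{m+1}\subseteq O_m$ of diameter less than $1/m$ avoiding the images under $\gamma$ of $z$ and its $F$-partners. Define $f$ on $O_m\setminus O_{m+1}$ so that $f(\gamma z)=1$ and $f(\gamma z')=0$ for every $F$-partner $z'$ of $z$.

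By compactness there is an open neighborhood $V'\subseteq V$ of $z$ such that, for every $y\in V'$ and every $F$-partner $y'$ of $y$, we have $f=1$ near $\gamma y$ and $f=0$ near $\gamma y'$. By Lemma~\ref{L-McMahon}.(1), no point of $B_f$ above $V'\setminus F^{-1}u$ has an $F$-partner. Thus $\pi(H_F(B_f))$ is nowhere dense, and Lemma~\ref{L-McMahon}.(2) applies.
\end{proof}

A minimal closed invariant set $J\subseteq B\times B$ will be called a {\it near-graph} if each of the two projections $J\to B$ has a fiber consisting of one point. Its {\it sections} are the sets $\{y:(z,y)\in J\}$ and $\{y:(y,z)\in J\}$ for $z\in B$. We call $J$ {\it inner} if $J=\{(z,c(z)z):z\in B\}$ for some locally constant $c:B\to\Gamma$.

\begin{lemma} \label{L-graph}
All sections of a near-graph $J$ are nowhere dense. If $J$ is not inner, then $Q_\gamma=\{z:(z,\gamma z)\in J\}$ is nowhere dense for every $\gamma\in\Gamma$.
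\end{lemma}
\begin{proof}
All these sets are closed. There is a dense orbit of points $y$ for which only one $z$ satisfies $(z,y)\in J$. If $\{y:(z,y)\in J\}$ had interior points, it would contain distinct points $y$ and $sy$ of this orbit. Then $sz=z$, contradicting freeness. The other sections are treated in the same way.

Suppose that some $Q_\gamma$ has interior points. Since $sQ_\gamma=Q_{s\gamma s^{-1}}$, there is a finite $F$ with $B=\bigcup_{\gamma\in F}Q_\gamma$. The closed set $\{(z,\gamma z):z\in B,\gamma\in F\}$ then contains every one-point fiber of the first projection, and hence contains $J$. The set of $z$ whose fiber has more than one point is invariant and proper. By freeness it is the union of the sets $Q_\gamma\cap Q_{\gamma'}$ for distinct $\gamma,\gamma'\in F$, so it is closed and therefore empty. Thus the sets $Q_\gamma$ for $\gamma\in F$ form a clopen partition of $B$, and $J$ is inner.
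\end{proof}

Now let $(U_i)_{i\in I}$ be pairwise disjoint nonempty clopen subsets of $B$. For a function $h$ on $I$ with finitely many values, define $f_h$ to be $h(i)$ on $U_i$ and $*$ outside $\bigcup_iU_i$. It is admissible, since $\Delta(f_h)$ lies in the boundary of the open set $\bigcup_iU_i$.

\begin{proposition} \label{P-rigid}
Assume that $B$ has few partners. Then there is an admissible $\tau:B\to\{0,1\}$ vanishing outside $\bigcup_iU_i$ with the following property. For any $h,h'$ and any conjugacy $\varphi:B_{(\tau,f_h)}\to B_{(\tau,f_{h'})}$, there is a locally constant $c:B\to\Gamma$ such that $\pi(\varphi(x))=c(\pi(x))\pi(x)$ for all $x$.
\end{proposition}
\begin{proof}
Inside one of the sets $U_i$ take pairwise disjoint nonempty clopen sets $O_1,O_2,\dots$ converging to a point $u_0$. Let $\Sigma$ consist of $u_0$ and the boundary of $\bigcup_iU_i$. Each point outside $\Sigma$ has a neighborhood on which all the functions $f_h$ are constant. Fix $z\in B\setminus\Gamma\Sigma$ and finite symmetric sets $F_m$ increasing to $\Gamma$.

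At stage $m$ we shall choose finitely many points of $O_m$, called {\it tags}, and a function $\tau_m:B\to\{0,1\}$ which vanishes outside $O_m$ and is discontinuous exactly at these tags. Then we set $\tau=\sum_m\tau_m$. The tags are chosen one at a time. Writing $R$ for the set of tags chosen before $v$, we require that
\begin{enumerate}
\item[(a)] $v\notin\Gamma z\cup\Gamma\Sigma\cup\Gamma R$;
\item[(b)] if $J$ is a near-graph meeting $\Gamma R\times\Gamma R$, then $(v,y),(y,v)\notin J$ for all $y\in\Gamma R$;
\item[(c)] if such a $J$ is not inner, then $(v,\gamma v)\notin J$ for all $\gamma\in\Gamma$.
\end{enumerate}
Distinct minimal sets are disjoint, so only countably many $J$ are involved. By Lemma~\ref{L-graph} these requirements exclude only a meager set of $v$.

We now describe stage $m$. The set $N_m=H_{F_m}(B)\cup F_m\Sigma$ is closed and nowhere dense. Take a finite $M$ with $M^{-1}O_m=B$, then a nonempty clopen $V$ with $MV\cap N_m=\emptyset$, and then a finite $M'$ with $M'^{-1}V=B$. These choices ensure that
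\begin{equation} \label{E-escape}
\text{for each }z'\in B\text{ some }\gamma\in MM'\text{ has }\gamma z\in O_m\text{ and }\gamma z'\in MV.
\end{equation}
Let $L$ be a finite set of coordinates on which $MV$ depends, and set $E=F_mL\cup\{e\}$. For each $\gamma\in MM'$ with $\gamma z\in O_m$, choose a tag $u_\gamma\in O_m$ so close to $\gamma z$ that these two points agree on $E$, and that each of the functions $f_h,\tau_1,\dots,\tau_{m-1}$ takes the same value at $su_\gamma$ and $s\gamma z$ for all $s\in E$. Declare all these points $su_\gamma$ and $s\gamma z$ {\it reserved}. Choose $\tau_m$ to vanish at the finitely many points reserved so far, and so that every new tag is in the closure of the interior of both level sets of $\tau_m$. This is achieved by alternating the values $0$ and $1$ on clopen annuli shrinking to each new tag.

The function $\tau$ is continuous away from $u_0$ and the tags, so it is admissible. Let $h,h',\varphi$ be given, and put $f=(\tau,f_h)$. By (a), the point $z$ is regular for $f$, and each tag $u$ is the only discontinuity of $f$ in its orbit. Approaching $u$ by regular points from either level set of $\tau$, we see that $u_f$ belongs to $B_f$ and has an $\{e\}$-partner there.

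Let $m$ be so large that $\varphi(x)(e)$ depends only on $x|_{F_m}$. Apply \eqref{E-escape} to $z'=\pi(\varphi(z_f))$, and let $u=u_\gamma$ be the corresponding tag of stage $m$. By construction $u_f$ and $\gamma z_f$ agree on $E$. Hence $y=\pi(\varphi(u_f))$ agrees with $\gamma z'$ on $L$, so $y\in MV$ and $y\notin N_m$. The point $\varphi(u_f)$ has an $F_m$-partner, which must lie above $y$ because $y\notin H_{F_m}(B)$. By Lemma~\ref{L-McMahon}.(1) the set $F_my$ meets $\Delta(\tau,f_{h'})$. As it does not meet $\Sigma$, it contains a tag.

The set $J=\{(\pi(x),\pi(\varphi(x))):x\in B_f\}$ is a near-graph by Lemma~\ref{L-McMahon}. We have shown that for each large $m$ it contains a point $(u,su')$, where $s\in\Gamma$, $u$ is a tag of stage $m$, and $u'$ is a tag. Fix one such point, and take another one $(v,tv')$ with $v$ chosen after both $u$ and $u'$. If $v\ne v'$, then the later of these two tags violates (b). So $v=v'$, and $J$ is inner by (c).
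\end{proof}

\section{Layouts} \label{S-layout}

We work with two rooted forests. The first is the binary tree $\sT$ of finite words in $\{0,1\}$, where $ua$ is the {\it $a$-child} of $u$. The second is the union of finite paths $\sP=\{(n,j):1\le j\le n\}$, where $(n,j+1)$ is the $0$-child of $(n,j)$. In this section $I$ is either of them.

A {\it layout} of $I$ in $\Gamma$ consists of pairwise disjoint syndetic sets $C_i\subseteq\Gamma$ for $i\in I$ and a finite symmetric set $K\subseteq\Gamma$ such that
$$C_i\subseteq KC_j\quad\text{whenever $i$ and $j$ are adjacent}.$$
We call it {\it periodic} if each $C_i$ is periodic. We call it {\it sparse} if $\bigcup_iC_i$ is $D$-separated, where $D=W^{-1}WW^{-1}W$ for some finite $W\subseteq\Gamma$ satisfying
\begin{equation} \label{E-sparse}
|W|\ge 80+6\log_2(|K|+1).
\end{equation}
Fix a sparse layout of $I$ for the rest of the section.

\begin{lemma} \label{L-base}
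There are a free minimal subshift $B$ with few partners, having at most $8(|K|+1)^3$ nonblank symbols, and pairwise disjoint nonempty clopen sets $U_i\subseteq B$ for $i\in I$, with the following properties.
\begin{enumerate}
\item Every point of $B$ has $D$-separated support, and $z(e)\ne *$ for $z\in\bigcup_iU_i$.
\item Each nonblank symbol specifies three pointers in $K\cup\{\bot\}$, one for the parent and one for each child. If $z\in U_i$ and $j$ is adjacent to $i$, then the corresponding pointer $k$ of $z(e)$ belongs to $K$ and $kz\in U_j$.
\end{enumerate}
If $\Gamma$ is residually finite and the layout is periodic, then $B$ can be taken Toeplitz.
\end{lemma}
\begin{proof}
Order $K$ linearly. Define a point $b$ with support $\bigcup_iC_i$ as follows. For $\gamma\in C_i$ and $j$ adjacent to $i$, the corresponding pointer of $b(\gamma)$ is the first $k\in K$ with $k\gamma\in C_j$. Pointers to missing neighbors equal $\bot$. The symbol $b(\gamma)$ also records whether $i$ is a $1$-child, and carries one extra bit. By Lemma~\ref{L-free} we can choose the extra bits so that the orbit closure $Y$ of $b$ is free.

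For fixed $i$, one can decide whether $\gamma\in C_i$ by following boundedly many pointers from $\gamma$. In $\sT$ one goes to the root and reads off the letters, and in $\sP$ one goes to both ends of the path. So there is a clopen $Y_i\subseteq Y$ with $C_i=\{\gamma:\gamma b\in Y_i\}$. Since the orbit of $b$ is dense, the sets $Y_i$ are pairwise disjoint, they satisfy (1) and (2), and finitely many translates of each of them cover $Y$. Thus any minimal subshift $B'\subseteq Y$ meets every $Y_i$.

In the periodic case we choose $b$ differently. List $I$ as $i_1,i_2,\dots$, and take decreasing finite-index normal subgroups $\Gamma_n$ with trivial intersection such that $C_{i_n}$ is a union of cosets of $\Gamma_n$. The closures $\overline{C_i}$ in $Z=\varprojlim\Gamma/\Gamma_n$ are pairwise disjoint clopen sets satisfying the same inclusions and separation conditions as the sets $C_i$. Define a function $g$ on $Z$ from these sets by the above recipe, letting the extra bit on $\overline{C_{i_n}}$ be the indicator of one fiber of $Z\to\Gamma/\Gamma_n$ contained in it. Take $z_0\in Z$ whose orbit avoids the boundary of $\bigcup_i\overline{C_i}$, and set $b(\gamma)=g(\gamma z_0)$. Then $b$ is Toeplitz. The previous paragraph applies with $C_i$ replaced by $\{\gamma:\gamma z_0\in\overline{C_i}\}$, and $B'=Y$. For $y=b$, and hence for every $y\in Y$, the set of $\gamma$ such that $\gamma y\in Y_{i_n}$ and $y(\gamma)$ has extra bit $1$ is a single coset of $\Gamma_n$. So the stabilizer of $y$ lies in every $\Gamma_n$, and $Y$ is free.

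In both cases we obtain $B$ by applying Lemma~\ref{L-partners} to $B'$, with $O$ one of the sets $B'\cap Y_i$. Let $U_i$ be the preimage of $B'\cap Y_i$.
\end{proof}

Fix $B$ and $(U_i)_{i\in I}$ as in Lemma~\ref{L-base}, and $\tau$ as in Proposition~\ref{P-rigid}. Let $G$ be a group with a symmetric generating set $S$ of at most six elements. Assume that $G$ acts on a set $I'\subseteq I$, and that $i$ and $si$ are at distance at most $3$ in $I$ for all $i\in I'$ and $s\in S$. Denote by $r(i,s)$ the sequence of directions (parent, $0$-child or $1$-child) along the geodesic from $i$ to $si$. It takes at most $40$ values. For $\omega\in\{0,1\}^{I'}$ set
$$h_\omega(i)=\big(\omega(i),(r(i,s))_{s\in S}\big)\text{ for }i\in I',\qquad h_\omega(i)=*\text{ for }i\notin I',$$
and $X_\omega=B_{(\tau,f_{h_\omega})}$. By Lemma~\ref{L-McMahon} this subshift is free and minimal, and it is Toeplitz if $B$ is. Let $G$ act on $\{0,1\}^{I'}$ by $(g\omega)(i)=\omega(g^{-1}i)$.

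\begin{lemma} \label{L-transport}
The map $\omega\mapsto X_\omega$ is Borel and injective, and $X_{g\omega}$ is conjugate to $X_\omega$ for all $g\in G$.
\end{lemma}
\begin{proof}
Take $z\in B$ whose orbit avoids $\Delta(\tau)$ and the boundary of $\bigcup_iU_i$, and let $x_\omega$ be the point of $X_\omega$ above $z$. Then $x_\omega$ depends continuously on $\omega$ and has orbit closure $X_\omega$, so the map is Borel. It is injective since $\omega(i)$ can be read from any point of $X_\omega$ above $U_i$.

Let $s\in S$. The point $x_{s\omega}$ is obtained from $x_\omega$ by the following local rule. At a coordinate carrying a nonblank value $h_\omega(i)$, follow the pointers in the directions $r(i,s^{-1})$, and replace the bit $\omega(i)$ by the bit found at the end. By Lemma~\ref{L-base}.(2) that bit is $\omega(s^{-1}i)$. Thus there is a continuous equivariant map $X_\omega\to X_{s\omega}$ sending $x_\omega$ to $x_{s\omega}$. The rule for $s^{-1}$ gives its inverse.
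\end{proof}

The functions $\tau$ and $f_{h_\omega}$ equal $0$ and $*$ on the clopen set $\{z:z(e)=*\}$. So the subshifts $X_\omega$ consist of points with $D$-separated support, over a common alphabet with at most
$$16(|K|+1)^3(2\cdot40^6+1)\le 2^{40}(|K|+1)^3\le 2^{|W|/2}$$
nonblank symbols. By Lemma~\ref{L-two} a single embedding carries all of them into $\{0,1\}^\Gamma$. We use it to regard $\omega\mapsto X_\omega$ as a map into the domain of $\Emin(\Gamma)$, or of $\Etoe(\Gamma)$ when $B$ is Toeplitz.

\section{One-ended groups} \label{S-ended}

We begin with the forest $\sP$, for which the rigidity provided by $\tau$ plays no role.

\begin{proposition} \label{P-paths}
If $\sP$ has a sparse layout in $\Gamma$, then $\Emin(\Gamma)$ is not treeable. If moreover $\Gamma$ is residually finite and the layout is periodic, then $\Etoe(\Gamma)$ is not treeable.
\end{proposition}
\begin{proof}
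Let $G_0$ be the free product of three groups of order two, let $G=G_0\times G_0$, and let $S$ consist of the six generating involutions. To each nontrivial reduced word $s_k\cdots s_1$ in either factor assign infinitely many integers $n>k$, using each integer at most once. For such an $n$ and $1\le j\le k$, let $s_j$ exchange $(n,j)$ and $(n,j+1)$. Let each generator fix the vertices on which it has not been defined. As $s_j\ne s_{j+1}$, this defines an action of $G$ on $I'=\sP$. Every nontrivial element moves infinitely many vertices, so the action on $\{0,1\}^{\sP}$ is essentially free for the uniform product measure.

By Lemma~\ref{L-transport}, the preimage of conjugacy under $\omega\mapsto X_\omega$ is a countable Borel equivalence relation containing the orbit equivalence relation of this action. Now apply (1) and (2) of Proposition~\ref{P-known}.
\end{proof}

\begin{lemma} \label{L-ended}
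If $\Gamma$ has a finitely generated one-ended subgroup $\Lambda$, then $\sP$ has a sparse layout in $\Gamma$. It can be taken periodic if $\Gamma$ is residually finite.
\end{lemma}
\begin{proof}
Fix a finite symmetric generating set of $\Lambda$, and write $\Lambda_r$ for the ball of radius $r$ about $e$. Make $\Gamma$ into a graph by joining $\gamma$ to $s\gamma$ for each generator $s$. Its components are copies of the Cayley graph of $\Lambda$, and right translations are automorphisms. Groups of linear growth are virtually cyclic \cite{Justin}, so $|\Lambda_\rho|/\rho$ is unbounded. Hence there is $\rho$ such that $W=\Lambda_\rho$ and $K=\Lambda_{r+1}$ satisfy \eqref{E-sparse}, where $r=4\rho$. We shall construct a layout with this $K$ whose points are at mutual distance greater than $r$.

A {\it routing} into a set $V\subseteq\Gamma$ consists of a map $\nu:\Gamma\to V$, an integer $c\ge1$, and for each ordered pair of adjacent points $\gamma,\gamma'$ a path from $\nu(\gamma)$ to $\nu(\gamma')$ inside $V\cap\Lambda_c\gamma$. Assume that the sets $C_{(m,j)}$ have been constructed for $m<n$, and that we have a routing into a set $V$ at distance greater than $r$ from all of them. In the residually finite case assume also that $V$ is periodic. For $n=1$ take $V=\Gamma$.

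Set $L=(n+1)(r+1)$. Since $\Lambda$ is one-ended, the graph $\Lambda\setminus\Lambda_{L+c}$ has a component whose complement $Q$ in $\Lambda$ is finite. Fix $q\in\Lambda\setminus Q$, and join it by a path in $\Lambda\setminus Q$ to each point of $\Lambda\setminus Q$ adjacent to $Q$. Take $R\ge L$ such that $\Lambda_R$ contains $Q$ and these paths. Let $P$ be a maximal subset of $\nu(\Gamma)$ whose points are at mutual distance greater than $2R$. In the residually finite case take instead $P=p_0\Gamma'$, where $p_0\in\nu(\Gamma)$ and $\Gamma'$ is a finite-index normal subgroup with $V\Gamma'=V$ and $\Gamma'\cap\Lambda_{2R}=\{e\}$. Either way $P$ is syndetic.

For each $p\in P$ take a finite path in $V$ from $p$ to a point at distance greater than $L$ from $p$. Such a path is obtained by concatenating paths of the routing. In the residually finite case use the right translates of the path for $p_0$. Set $\gamma_1(p)=p$. For $1\le j<n$ let $\gamma_{j+1}(p)$ be the vertex following the last visit of the path to $\Lambda_r\gamma_j(p)$. These $n$ points are at mutual distance greater than $r$, and consecutive ones are at distance $r+1$. Set $C_{(n,j)}=\{\gamma_j(p):p\in P\}$. These sets are syndetic, periodic in the residually finite case, and satisfy the required inclusions and separation.

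The set $V'=V\setminus\Lambda_LP$ is at distance greater than $r$ from all points chosen so far, and is periodic if $V$ and $P$ are. It remains to find a routing into it. Define $\nu_1(\gamma)=qp$ for $\gamma\in Qp$ with $p\in P$, and $\nu_1(\gamma)=\gamma$ for $\gamma\notin QP$. The balls $\Lambda_Rp$ are pairwise disjoint, so the translates of the paths chosen in $\Lambda\setminus Q$ make $\nu_1$ a routing into $\Gamma\setminus QP$. Replace each edge in its paths by the corresponding path for $\nu$. Since $\Gamma\setminus QP$ is at distance greater than $L+c$ from $P$, this makes $\nu\circ\nu_1$ a routing into $V'$.
\end{proof}

Theorem~\ref{T-main}.(1) follows from Proposition~\ref{P-paths} and Lemma~\ref{L-ended}. For part (2) we also have to deal with groups such as $\mathbb Q$.

\begin{lemma} \label{L-cyclic}
Assume that all finitely generated subgroups of $\Gamma$ are virtually cyclic, and that $\Gamma$ is neither locally finite nor virtually cyclic. Then $\sP$ has a sparse layout in $\Gamma$.
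\end{lemma}
\begin{proof}
The group $\Gamma$ has an element $t$ of infinite order and is not finitely generated. So there is an increasing sequence of subgroups $\Gamma_n\ni t$ with $4^n\le[\Gamma_n:\langle t\rangle]<\infty$. At stage $n$ select, in each right coset of $\Gamma_n$, one right coset of $\langle t\rangle$ which was not selected earlier. This is possible since the proportion already used is at most $\sum_{m<n}4^{-m}<1$. Let $P_n$ be a set of representatives of the cosets selected at stage $n$. For any $\ell\ge1$, the sets
$$C_{(n,j)}=\{t^{\ell i}p: i\equiv j\bmod n,\ p\in P_n\}$$
form a layout with $K=\{t^{\pm\ell}\}$. Taking $W=\{t^i:0\le i<100\}$, we see that it is sparse for $\ell=200$.
\end{proof}

\section{Solvable groups} \label{S-solvable}

Now we turn to $\sT$. As in \cite{Marks}, the main point in proving universality is to code a whole orbit so thinly that no point outside the orbit can be decoded.

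\begin{proposition} \label{P-tree}
If $\sT$ has a sparse layout in $\Gamma$, then $\Emin(\Gamma)$ is universal. If moreover $\Gamma$ is residually finite and the layout is periodic, then $\Etoe(\Gamma)$ is universal.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{S-layout}. For each $n\in\Nb$ take $z_n\in U_{0^n1}$ whose orbit avoids $\Delta(\tau)$ and the boundary of $\bigcup_iU_i$. If $\gamma z_n\in U_{0^m1v}$ for some integer $m\ge0$ and word $v$, write $m_n(\gamma)=m$ and $v_n(\gamma)=v$. By a diagonal argument there is an infinite $N\subseteq\Nb$ along which $(z_n)_\tau$ converges, and such that each $\gamma\in\Gamma$ satisfies one of the following for large $n\in N$:
\begin{enumerate}
\item $m_n(\gamma)$ and $v_n(\gamma)$ are undefined;
\item the lengths $|v_n(\gamma)|$ tend to infinity;
\item $v_n(\gamma)$ is constant, $m_n(\gamma)\ne n$, and $m_n(\gamma)$ tends to infinity;
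\item $v_n(\gamma)$ and $m_n(\gamma)$ are both constant;
\item $v_n(\gamma)$ is constant and $m_n(\gamma)=n$.
\end{enumerate}
Passing to a rapidly increasing subsequence $n_1<n_2<\cdots$, we may assume that $\sum_{n\in N}2^{-|v_n(\gamma)|/3}<\infty$ in case (2), where undefined terms are omitted. We may also assume in case (3) that $n_{k-1}<m_{n_k}(\gamma)<n_{k+1}$ for large $k$, so that $m_n(\gamma)\notin N$ for large $n\in N$.

Let $S$ consist of the two generators of $G=\Fb_2$ and their inverses, and fix a bijection $s\mapsto[s]$ from $S$ to $\{0,1\}^2$. Given $\varepsilon\in\{0,1\}^\Nb$, put
$$\iota(w,n)=0^n1\,\varepsilon_1[s_1]\,\varepsilon_2[s_2]\cdots\varepsilon_k[s_k]$$
for $n\in N$ and a reduced word $w=s_1\cdots s_k$. This is an injection of $\Fb_2\times N$ into $\sT$. Call its image $I'$. If $\varepsilon$ is uniformly random, a given word $0^m1v$ lies in $I'$ with probability at most $2^{-|v|/3}$. By the Borel--Cantelli lemma we can therefore fix $\varepsilon$ such that, in each of the cases (1)--(3),
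\begin{equation} \label{E-unseen}
\gamma z_n\notin\bigcup_{i\in I'}U_i\quad\text{for all large }n\in N.
\end{equation}
Let $\Fb_2$ act on $I'$ by $g\iota(w,n)=\iota(wg^{-1},n)$. The generators move each vertex by distance $3$, and $r(\iota(w,n),s)$ does not depend on $n$.

Set $\Omega=\{0,1\}^{\Fb_2}$. Identifying $N$ with the vertices of a binary tree and $\Omega$ with its branches, we get infinite sets $a(x)\subseteq N$, depending continuously on $x\in\Omega$, with pairwise finite intersections. Define $\omega_x\in\{0,1\}^{I'}$ by
$$\omega_x(\iota(w,n))=1_{a(wx)}(n).$$
Then $\omega_{gx}=g\omega_x$. By Lemma~\ref{L-transport}, the map $x\mapsto X_{\omega_x}$ is Borel and sends points in the same orbit to conjugate subshifts. In view of Proposition~\ref{P-known}.(3), it suffices to prove the converse of the latter statement.

Let $\varphi:X_{\omega_x}\to X_{\omega_y}$ be a conjugacy. Denote by $\xi_n\in X_{\omega_x}$ and $\eta_n\in X_{\omega_y}$ the unique points above $z_n$. As $z_n$ converges along $N$, Proposition~\ref{P-rigid} gives one element $t\in\Gamma$ with $\varphi(\xi_n)=t\eta_n$ for all large $n\in N$. The symbol $\eta_n(e)$ contains the bit $1_{a(y)}(n)$. Thus there are a finite $F\subseteq\Gamma$ and a function $\Phi$ such that
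$$1_{a(y)}(n)=\Phi(\xi_n|_F)\quad\text{for all large }n\in N.$$
Let $\gamma\in F$. In cases (1)--(4), the symbol $\xi_n(\gamma)$ is eventually constant along $N$, by \eqref{E-unseen} and the convergence of $(z_n)_\tau$. In case (5) it is eventually constant or eventually a fixed function of $1_{a(wx)}(n)$ for one $w\in\Fb_2$. So there is a finite $G'\subseteq\Fb_2$ such that $1_{a(y)}$ is eventually constant on $N'=N\setminus\bigcup_{w\in G'}a(wx)$.

Suppose that $y\notin G'x$, and take $y'\in\Omega\setminus(G'x\cup\{y\})$. Then $N'$ contains infinitely many elements of both $a(y)$ and $a(y')\setminus a(y)$, which is a contradiction. Hence $y\in\Fb_2x$.
\end{proof}

Finitely generated solvable groups of exponential growth contain free subsemigroups on two generators \cite{Rosenblatt}, and so contain one copy of $\sT$. A layout asks for more, since each vertex has to occur syndetically. We obtain it from digit expansions in a local field.

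\begin{lemma} \label{L-solvable}
If some subgroup of $\Gamma$ maps onto a finitely generated solvable group which is not virtually nilpotent, then $\sT$ has a sparse layout in $\Gamma$.
\end{lemma}
\begin{proof}
By a theorem of Groves \cite{Groves} (see also \cite{Breuillard}), such a solvable group has a finite-index subgroup with a homomorphism to the affine group of a field whose image is not virtually nilpotent. This image is finitely generated, so it contains a nontrivial translation and a map whose multiplier $\lambda$ is not a root of unity. After a conjugation these maps are $x\mapsto x+1$ and $x\mapsto\lambda x$. The field generated by $\lambda$ embeds in a local field $\Bbbk$ with $|\lambda|\ne1$ \cite[Lemma 4.1]{Tits}, and we may assume $|\lambda|>1$.

Let $b,t\in\Gamma$ be lifts of these two maps. Then $\Lambda=\langle b,t\rangle$ acts affinely on the subring $R$ of $\Bbbk$ generated by $\lambda^{\pm1}$. For each $q\in R$ some $b_q\in\Lambda$ acts as translation by $q$.

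We claim that there are sets $E_0,E_1,E_2\subseteq R$ at mutual distance at least $1$ and a finite $Q\subseteq R$ such that $x+Q$ meets each $E_a$ for every $x\in R$. If $\Bbbk$ is $\mathbb R$ or $\mathbb C$, take $Q=\{0,\dots,5\}$ and
$$E_a=\{x\in R:\operatorname{Re}x\in[2a,2a+1)+6\Zb\}.$$
Otherwise, consider the quotient of $R$ by the additive subgroup $\{x\in R:|x|<1\}$. The images of $0,1,\lambda$ are distinct, and generate a finite subgroup $H$ by local compactness. Color the quotient with $0,1,2$ so that each coset of $H$ receives all three colors. Let $E_a$ be the preimage of color $a$, and let $Q$ be a set of representatives for the elements of $H$. This proves the claim.

Take $\ell$ so large that $\mu=\lambda^\ell$ satisfies $\max_{q\in Q}|q|<(|\mu|-1)/2$. Let $\Lambda'$ be the finite-index subgroup of $\Lambda$ consisting of the elements whose multiplier is a power of $\mu$. For $a\in\{0,1,2\}$ and $\gamma\in\Lambda'$ choose $q\in Q$ with $\mu\gamma(0)+q\in E_a$, and set $p_a(\gamma)=b_qt^\ell\gamma$. Define
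$$C_\emptyset=p_2(\Lambda'),\qquad C_{ua}=p_a(C_u)\quad(u\in\sT,\ a\in\{0,1\}),$$
and $K=\{(b_qt^\ell)^{\pm1}:q\in Q\}$. These sets are syndetic in $\Lambda$ and satisfy the inclusions required of a layout.

To see that they are disjoint, let $\gamma\in C_u$ with $u=u_1\cdots u_m$, and put $u_0=2$. For $0\le k\le m$, the point $\mu^{-k}\gamma(0)$ differs from an element of $E_{u_{m-k}}$ by a sum $\sum_{i=1}^kq_i\mu^{-i}$ with $q_i\in Q$. This sum has absolute value less than $1/2$. Thus $\gamma$ determines successively the letters $u_m,u_{m-1},\dots$, down to the first occurrence of $2$. So it determines $u$.

Multiplying all $C_u$ on the right by one set of representatives for the right cosets of $\Lambda$, we get a layout in $\Gamma$ whose union is $\{t^i:|i|<\ell\}$-separated. Since $|K|\le2|Q|$ for every $\ell$, we can fix $W=\{t^i:0\le i<w\}$ satisfying \eqref{E-sparse} and then take $\ell\ge2w$. The layout is then sparse.
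\end{proof}

Proposition~\ref{P-tree} and Lemma~\ref{L-solvable} give Theorem~\ref{T-universal}.(1).

\begin{proof}[Proof of Theorem~\ref{T-main}.(2)]
If $\Gamma$ is locally finite, then $\Emin(\Gamma)$ is hyperfinite by \cite[Chapter 9]{GJS}, and hence treeable. Assume that $\Gamma$ is not locally finite. We must show that $\Emin(\Gamma)$ is not treeable. If all finitely generated subgroups of $\Gamma$ are virtually cyclic, or if one of them is one-ended, this follows from Proposition~\ref{P-paths} and Lemmas~\ref{L-cyclic} and \ref{L-ended}. Otherwise some finitely generated subgroup has infinitely many ends, and so contains $\Fb_2$ by Stallings' theorem \cite{Stallings}. Since $\Fb_2$ maps onto the lamplighter group, $\Emin(\Gamma)$ is then universal by Theorem~\ref{T-universal}.(1).
\end{proof}

\section{The lamplighter group} \label{S-lamplighter}

The layout in Lemma~\ref{L-solvable} need not be periodic, because a finite quotient can retain only boundedly many letters of a word. For the lamplighter group we get around this by copying the word into a larger finite quotient before the current one is full.

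\begin{lemma} \label{L-lamplighter}
The tree $\sT$ has a sparse periodic layout in $\Gamma=(\Zb/2\Zb)\wr\Zb$.
\end{lemma}
\begin{proof}
Identify $\Gamma$ with the set of pairs $(\eta,i)$, where $\eta:\Zb\to\Zb/2\Zb$ has finite support and $i\in\Zb$, in such a way that the standard generators multiply on the left by $t(\eta,i)=(\eta,i+1)$ and $b(\eta,i)=(\eta+\delta_i,i)$. For a finitely supported function $\alpha$ on $\Zb$ write
$$\alpha[k;M]=\sum_{k'\equiv k\bmod M}\alpha(k').$$
The residue of $i$ modulo $M$ and the values $\eta[k;M]$ depend only on the image of $(\eta,i)$ in the finite quotient $(\Zb/2\Zb)\wr(\Zb/M\Zb)$.

Set $\ell=400$, and let $\Gamma'$ be the finite-index subgroup of pairs $(\eta,\ell n)$. We call $n$ the {\it position}. Group the eight functions $k\mapsto\eta(\ell k+d)$ for $0\le d<8$ into four {\it tapes}
$$\alpha_0,\alpha_1:\Zb\to(\Zb/2\Zb)^3,\qquad\beta,\kappa:\Zb\to\Zb/2\Zb.$$
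A {\it move} increases the position by one and then adds prescribed values to the four tapes at the new position. Each of the $256$ moves is left multiplication by an element of $\Gamma'$. Let $K$ consist of these elements and their inverses.

The {\it stage} of a nonempty word $u=u_1\cdots u_m$ is the integer $j$ with $2^j\le m<2^{j+1}$. Its {\it record} is $\rho(u)=(u_m,u_{m-2^j},\theta)$, where $u_0=0$, and $\theta=1$ exactly when $m=2^j$. Let $p_u:\Gamma'\to\Gamma'$ perform the unique move after which the following hold, $n$ being the new position:
\begin{enumerate}
\item $\alpha_{i\bmod2}[n;2^{i+1}]=\rho(u)$ for $i=j$ and $i=j+1$;
\item if $n\equiv2^v\bmod2^{v+1}$ for some $0\le v\le j$, then $\beta[2^v;2^{v+1}]$ is $1$ when $v\le j-3$ and is $0$ otherwise, while if there is no such $v$, then $\beta$ is unchanged;
\item $\kappa[0;1]\equiv j\bmod2$.
\end{enumerate}
Set $C_\emptyset=\Gamma'$ and $C_{ua}=p_{ua}(C_u)$. The move used by $p_u$ is constant on the cosets of a finite-index normal subgroup. So by induction each $C_u$ is nonempty and periodic, and in particular syndetic. The inclusions required of a layout hold by construction.

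We claim that the sets $C_u$ with $|u|\ge4$ are pairwise disjoint. Let $\gamma\in C_u\cap C_{u'}$, where $u$ and $u'$ have stages $2\le j\le j'$. Set $v=j-2$. Among the last $2^{j-1}$ moves exhibiting $\gamma$ as an element of $C_u$, exactly one arrives at a position congruent to $2^v$ modulo $2^{v+1}$. It belongs to a prefix of stage $j-1$ or $j$, so $\gamma$ has $\beta[2^v;2^{v+1}]=0$ by (2). If $j'\ge j+2$, then the corresponding move for $u'$ has stage at least $j+1$, and gives $\beta[2^v;2^{v+1}]=1$. Hence $j'\le j+1$, and $j'=j$ by (3).

Let $n$ be the position of $\gamma$ and $m=|u|$. By (1) we have
$$\alpha_{j\bmod2}[n-k;2^{j+1}]=\rho(u_1\cdots u_{m-k})\quad\text{for }0\le k\le m-2^{j-1},$$
since these prefixes have stage $j-1$ or $j$, and the positions involved are distinct modulo $2^{j+1}$. The first $k$ for which the third entry is $1$ equals $m-2^j$. So $\gamma$ and $j$ determine $m$, and then all these records. Their first entries give $u_{2^{j-1}},\dots,u_m$, and the second entries of those of stage $j-1$ give the remaining letters. The same applies to $u'$, whence $u=u'$. This proves the claim.

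Thus $(C_{0000u})_{u\in\sT}$ is a periodic layout. Its union lies in $\Gamma'$ and $|K|\le512$, so $W=\{t^i:0\le i<200\}$ shows that it is sparse.
\end{proof}

The lamplighter group is residually finite. Therefore Proposition~\ref{P-tree} and Lemma~\ref{L-lamplighter} complete the proof of Theorem~\ref{T-universal}.

\end{document}
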